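# Randomness-Driven Destruction of Haldane Order at Arbitrarily Weak Bond Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bond-alternating antiferromagnetic Heisenberg chain with power-law bond randomness of strength $R$ is studied rigorously for every spin $S$. We prove that, for large $R$, the ground state is in the dimer phase whenever the alternation satisfies $R^{-1/40}\le|\delta|\le1-1/R$. For $S=1$, the twist order parameter converges to $+1$, the string order vanishes, and typical correlations decay exponentially. Strong randomness therefore excludes Haldane order at every fixed $0<|\delta|<1$. The proof carries out the decimation of strong bonds directly in the loop representation. The line $\delta=0$ is not covered.

KEYWORDS: Haldane chain, bond randomness, dimer phase, twist order parameter, string order, loop representation, decimation

Quenched disorder can change the ground state of a quantum spin chain qualitatively. Most of what is known about this comes from the decimation renormalization group (DRG) [1,2]. For the spin-1 chain, the DRG predicts that the Haldane phase narrows as the randomness grows, until the two dimer phases meet [3,4]. The method is uncontrolled when neighboring bonds are comparable, and such resonant regions are exactly where Haldane order nucleates. It has even been conjectured that the Haldane phase survives randomness of any strength [5].

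Arakawa, Todo and Takayama [6] mapped the phase diagram by quantum Monte Carlo simulations of up to 64 spins, and found that the Haldane phase ends at $R\simeq1.05$. Density-matrix and tensor-network calculations support a transition near $R=1$ [7], and have been extended to $S=3/2$ and $2$ [8]. On the rigorous side, proofs of the gap and of the twist index $-1$ have recently been given for the uniform spin-1 chain [9,10]. Multiscale methods treat random transverse-field Ising models [11], but they use correlation inequalities that are not available here. To our knowledge, there has been no proof that bond randomness removes Haldane order from a weakly alternating Heisenberg chain.

In this Letter, we give such a proof in the thermodynamic limit, for the power-law model of ref. 6 and for every spin. Well-separated bonds are decimated with the exact DRG constant. Resonant bonds are handled by one-sided bounds, whose total cost is smaller than the bias due to the alternation.

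We consider spin-$S$ operators on a ring of even length $L$, with

$$\mathcal H=\sum_{j=1}^L J_j\,\mathbf S_j\cdot\mathbf S_{j+1},\qquad J_j=[1-(-1)^j\delta]\,\xi_j. \tag{1}$$

The $\xi_j$ are independent, with density $R^{-1}\xi^{-1+1/R}$ on $(0,1]$. The ground state is a unique singlet [12]. The twist order parameter [13] and the string correlation [14] are

$$z_L=\Big\langle \exp\Big[\frac{2\pi i}{L}\sum_{j=1}^L jS^z_j\Big]\Big\rangle,\qquad O_r=\Big\langle S^z_1\exp\Big[i\pi\sum_{1<j<r}S^z_j\Big]S^z_r\Big\rangle. \tag{2}$$

For $S=1$, Haldane order is signaled by $z_L\to-1$ and a nonzero limit of $O_r$. In the dimer phases $z_L\to+1$.

**Theorem.** *For every $S$ there is $R_0$ such that the following hold when $R\ge R_0$ and $R^{-1/40}\le|\delta|\le1-1/R$.*

1. *As $L\to\infty$, $z_L\to(\operatorname{sgn}\delta)^{2S}$ in probability, and hence also on average.*
2. *For $R^{19}\le n<L/4$, we have $|\langle\mathbf S_j\cdot\mathbf S_{j+n}\rangle|\le e^{-|\delta|n/4}$ with probability at least $1-3n^{-10}$.*
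3. *For integer $S$, $O_r\to0$ in probability as $r\to\infty$, uniformly in $L\ge2r$.*

A translation by one site reverses $\delta$ and multiplies $z_L$ by $(-1)^{2S}$, so we take $\delta>0$. After rescaling $\mathcal H$,

$$\zeta_j:=-\ln J_j=RE_j+d\,\mathbf 1_{j\text{ even}},\qquad d=\ln\frac{1+\delta}{1-\delta}\in[2\delta,\ln 2R],$$

where the $E_j$ are independent standard exponential variables. Throughout, $R$ is large and the constants $C,c>0$ depend only on $S$. We put

$$q=2S,\quad \lambda=\ln R,\quad K=R^{50},\quad \Lambda=R^{200},\quad m=2\lfloor R^{1/10}/2\rfloor,\quad\theta=e^{-m^5}.$$

We use the loop representation [15]. Each site carries $q$ strands over a time circle of integer length $\beta$. On each pair of strands across bond $j$, bars arrive as a Poisson process of rate $J_j/2$. A bar joins the two strands below it, and also the two above it. At integer times the strands of each site are permuted uniformly, which projects onto spin $S$. A configuration $\omega$ is weighted by $2^{\#\text{loops}}$. On each loop the staggered spin equals $\pm\frac12$, independently of the other loops. Our bounds are uniform for large $\beta$, and we let $\beta\to\infty$ at fixed $L$.

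Loops are oriented upward on odd sites and downward on even sites. A new bar therefore splits one loop or merges two. If $\Delta$ is the change in the number of loops on inserting a set $b$ of bars, the Mecke formula for Poisson processes [16] gives

$$\mathbb E\sum_{b\subset\omega}f(b,\omega\setminus b)=\int\prod_{\text{bars of }b}\frac{J_j\,dt}{2}\;\mathbb E\big[2^{\Delta}f(b,\omega)\big]. \tag{3}$$

The integral includes the sum over strand labels. The formula also holds inside a space-time box, conditionally on everything outside it. Until the end of Lemma 3 the couplings are fixed, and probabilities refer to $\omega$.

Let $F=[x,y]$ have an odd number $|F|$ of bonds. We call $F$ even or odd according to the parity of its end bonds. Write $\omega_F$ for its bars and its interior permutations. An *inner path* is a piece of a loop confined to $x+1,\dots,y-1$. An *excursion* leaves $x$ or $y$ through a bar of $F$ and stops on next reaching $x$ or $y$. It is a *crossing* if it joins $x$ to $y$. A path *meets* the times through which it passes, and its *duration* is the length of this time range.

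A bound holds *uniformly with time* $\tau$ if it holds conditionally on everything except $\omega_F$ in an open time window, for any window containing the times concerned and their $100\tau$-neighborhood. We call $F$ a $(g,\tau,\varepsilon)$-*screen* if, in this sense, for all $t$ and all $T\ge\tau$:

- **(a)** For each end $z$, the probability that $t$ is met by an excursion ending at $z$, or by an inner path of duration greater than $\tau$, is at most $\varepsilon$.
- **(b)** The probability that a crossing meets $[t,t+T]$ is at most $gT$.

By (3), a single bond is a $(q^2J_j,0,0)$-screen.

We next describe the intervals on which decimation is accurate. A single bond is *sharp*, with rate $J_j$ and time $0$. Let $A=[x,u]$, $M=[u,v]$ and $B=[v,y]$ be sharp, with $J_A,J_B\le\theta J_M$ and $\tau_A,\tau_M,\tau_B\le\theta/J_M$. For their union $F$, set

$$J_F=\kappa\frac{J_AJ_B}{J_M},\qquad\kappa=\frac23S(S+1),\qquad\tau_F=\frac{K^3}{J_M}. \tag{4}$$

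Then $F$ is sharp provided $|F|\le m$ and $J_F\ge e^{-R^3}$. The rate in (4) is the usual perturbative one [17].

On a sharp interval, *links* play the role of bars. For a single bond, a link is a bar. For $F=AMB$, call $\omega$ *calm* at $s$ if no crossing of $A$ or $B$, and no inner path of $F$ of duration greater than $\tau_F$, meets $[s-10\tau_F,s+10\tau_F]$. A link of $F$ for $\omega$ is a union $b_A\cup b_B$ of links of $A$ and $B$ whose ends at $u$ and $v$ lie on one loop of $\omega$, with $\omega$ calm at the left time of $b_A$. We say that $\omega$ *contains* the link $b\subset\omega$ if $b$ is a link for $\omega\setminus b$.

Let $s$ and $s'$ be the times of a link at $x$ and $y$. The following properties hold by induction.

- **(L1)** Being a link depends only on $\omega_F$ within $20\tau_F$ of $s$, and not on strand labels at $x,y$. Before insertion, no excursion ending at $x$ meets $s$, none ending at $y$ meets $s'$, and no crossing meets the times between. Insertion absorbs $|b|-1$ closed inner loops within $2\tau_F$ of $s$, and joins the two ends as one bar would. It creates two crossings and changes no other excursion.
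- **(L2)** Distinct links contained in $\omega$ have left times more than $5\tau_F$ apart.
- **(L3)** Links lie in a deterministic set whose measure under $\prod J_j\,dt$ is at most $\Lambda^{|F|}J_F$ per unit left time.

Property (L1) follows from calmness. For (L2), let $b'$ be within $5\tau_F$ of $b$. The crossing created by $b'_A$ must use a bar of $b_A$, since $\omega\setminus b$ is calm. Their left times then differ by at most $4\tau_A$, so $b'_A=b_A$. Likewise $b'_B=b_B$. For (L3), the two inner ends are within $\tau_F$ of each other, and $2K^3/\kappa\le\Lambda$.

For fixed end labels, let $\nu_F$ be the random measure on links with density $2^{1-|b|}\prod(J_j\,dt/2)$. A sharp interval is $\varepsilon$-*accurate* if it is a $(6q^2J_F,\tau_F,\varepsilon)$-screen and, uniformly with time $\tau_F$:

- **(c)** The mean of $\nu_F$ has density in $s$ between $(1-\varepsilon)J_F/2$ and $(1+\varepsilon)J_F/2$.
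- **(d)** For $T\ge\tau_F$, the probability that $[t,t+T]$ is met by a crossing not created by a contained link is at most $\varepsilon J_FT$.

A single bond is $0$-accurate.

Finally, consider a chain of adjacent intervals, or *pieces*, and call their junction sites *active*. A *section* assigns a time $s_z$ to each active site $z$. Points of $z$ before $s_z$ are *low*, and later ones are *high*. The section is *valid* if no excursion of a piece ending at an active site $z$ meets $s_z$, and no crossing between two active sites meets the interval between their times. A path within the chain can then pass from low to high only through a section point.

Our first estimate bounds the lifetime of paths without assuming separated energy scales.

**Lemma 1.** *Let $I=G_0F_1G_1\cdots F_\mu G_\mu$. Suppose the $G_i$ are $(g_i,\tau_i,\varepsilon_i)$-screens, and the $F_i$, called nodes, are sharp and $\varepsilon_i'$-accurate. Choose $0<h_i\le J_{F_i}$ and windows $T_1,\dots,T_{\mu-1}>0$. Put $T_0=T_\mu=\infty$ and $h=\prod_ih_i\prod_{0<i<\mu}T_i$. Assume:*

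- **(H1)** *For $i\le j$ with $(i,j)\ne(1,\mu)$, the product of $h_i,\dots,h_j$ and $T_{i-1},\dots,T_j$, with the largest $T$ omitted, is at most $1$.*
- **(H2)** $\tau_{F_i}\le\min(T_{i-1},T_i)$.
- **(H3)** $\sum\varepsilon_i+\sum\varepsilon_i'+\sum_{0<i<\mu}g_i(T_i+\tau_i)\le10^{-3}$.

*Then, uniformly with time $t_*=\max\tau_i+|I|C^\mu/h$, an inner path of $I$ spans a given window of length $t_*$ with probability at most $1/2$.*

*Proof.* Applying (H1) to prefixes and suffixes gives $h\le h_i$ and, for $0<i<\mu$, $h\le1/T_i$. In particular $\tau_{F_i}\le1/h$.

Let the window start at time $0$. Let $N(t)$ count the strands at time $0$ from which an inner path runs up to time $t$ without returning to time $0$. It is nonincreasing and at most $q|I|$. Suppose $\mathbb P(N(t_*)\ge1)>1/2$. Starting at $t_0=\max\tau_i+2/h$, divide the window into trials of length $300\mu/h$. We show that $N$ drops in each trial with probability at least $C^{-\mu}$. This allows at most $q|I|C^\mu$ trials, which proves the lemma.

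Let $\mathcal A$ be the event that $N\ge1$ at the start of the trial and that no inner path of a single piece spans $[0,t_0]$. It is determined before the trial and has probability at least $0.49$.

A *staircase* consists of one link in each node, with left times satisfying $0\le s_{i+1}-s_i\le T_i$. The time $s_1$ ranges over an interval of length $1/h$ beginning $101/h$ after the start of the trial. By (c), the measure $\prod_i(2h_i/J_{F_i})\nu_{F_i}$ gives the staircases a mean mass in $[0.99,1.01]$, conditionally on the past.

The ends of the links define a section. Condition on the nodes and use (L1), (a), (b), (H2) and (H3). The invalid sections then have mean mass at most $0.004$. Hence the valid staircases on $\mathcal A$ have mean mass at least $0.48$.

For each valid staircase, some choice of end labels makes $N$ drop. To see this, follow the low side of every section point. It either returns to another section point, to which we say it is *matched*, or reaches time $0$ or an end of $I$, in which case it is *free*. By orientation, matching pairs left points of nodes with right points of nodes.

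Take a path counted by $N$ at the start of the trial. If it never reaches the section, it cannot reach the end of the trial. Otherwise it first arrives at a free point $a$, say a left point. Let $Z$ be the set of nodes reachable from that of $a$ by moving from a right point to its match. Some node of $Z$ has a free right point, since otherwise $q|Z|$ right points would be matched into $q|Z|-1$ left points.

Take a shortest route to such a node. In each node on the route, link the entry point to the exit point. Choose the other labels arbitrarily. The path now ends at time $0$ or at an end of $I$ without reaching a high point, so $N$ drops.

Keep each link of $F_i$ contained in $\omega$ independently with probability $h_i/J_{F_i}$. Let $X$ count the staircases of kept links. Equation (3) gives $\mathbb E[X;\,N\text{ drops}]\ge0.48\cdot4^{-\mu}$.

For the second moment, call two kept links of node $i$ *close* if their left times are within $200\tau_{F_i}$, allowing the links to coincide. Close pairs have intensity at most $Ch_i$ in the first time. For distinct links this follows from (3), (L2) and (L3), because $\Lambda^{2m}J_{F_i}\tau_{F_i}\le1$. All other pairs have intensity at most $(Ch_i)^2$, by conditioning on one link and using (c). These bounds hold conditionally on the other nodes, so they multiply.

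Fix the nodes at which two staircases are close. Integrate the second staircase over each maximal run of remaining nodes, ignoring the widest constraint. By (H1), or by the definition of $h$ if the run contains all nodes, this gives at most $C^\mu$ in total. The first staircase also contributes at most $C^\mu$. Thus $\mathbb EX^2\le C^\mu$, and the Cauchy–Schwarz inequality completes the proof. ∎

A bound on the lifetime allows screens to be combined.

**Lemma 2.** *Let $F=G_0C_1G_1\cdots C_rG_r$, where the $G_i$ are $(g_i,\tau_i,\varepsilon_i)$-screens. Suppose that each $G_{i-1}C_iG_i$ satisfies the conclusion of Lemma 1 with a common $t_*\ge\max\tau_i$. Let $Q\ge|F|+10^4$, $\tau=Q^2t_*$ and $\eta=2^{-Q/10}$. If $\sum g_i\tau\le1/4$ and $\eta\le\prod(g_i\tau)$, then $F$ is a screen with time $\tau$ and*

$$g=\frac4\tau\prod_{i=0}^r(3g_i\tau),\qquad\varepsilon=\max\varepsilon_i+2\tau\max g_i+\eta. \tag{5}$$

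*Moreover, an inner path of duration greater than $\tau$ meets a given time with probability at most $\eta$, uniformly.*

*Proof.* An inner path of $F$ either crosses some $G_i$ or is an inner path of some $G_{i-1}C_iG_i$. Using subwindows spaced by $200t_*$, it spans a window of length $Qt_*$ with probability at most $\frac14+2r\,2^{-Q/200}\le\frac12$. A path of duration greater than $\tau$ that meets $t$ spans at least $Q/5$ well-separated windows of this length on one side of $t$. This gives the last assertion.

A crossing of $F$ of duration at most $\tau$ that meets $[t,t+\tau]$ crosses every $G_i$ during $[t-\tau,t+2\tau]$. These events depend on disjoint parts of $\omega$, so their conditional bounds multiply. Adding $2\eta$ for long paths, and covering longer windows, gives (b).

An excursion of $F$ ending at its left site is an excursion of $G_0$ or contains a crossing of $G_0$. The same holds on the right with $G_r$. This gives (a). ∎

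We now show that the constant in (4) is correct whatever happens outside the interval.

**Lemma 3.** *Every sharp interval is $\theta^{1/2}$-accurate.*

*Proof.* We use induction on $F=AMB$, and write $\tau=\tau_F$. Call a quantity *negligible* if it is at most $\Lambda^{Cm}(\theta+\varepsilon_A+\varepsilon_M+\varepsilon_B)$. It suffices to obtain a negligible $\varepsilon_F$, since at most $m$ steps then give $\Lambda^{Cm^2}\theta\le\theta^{1/2}$.

Apply Lemma 1 to the single node $M$, and Lemma 2 with $t_*=K/J_M$ and $Q=K$. This gives (a). It also shows that $\eta/(J_F\tau)$ and the probability that calmness fails are negligible.

To prove (c), fix $b_A,b_B$ in the set (L3), with inner ends $p$ at $(u,t)$ and $p'$ at $(v,t')$. By time reversal we may take $t\le t'\le t+\tau$. Let $\Phi$ be the indicator that $b_A$ and $b_B$ are links. For $t\le r\le t+\tau$, put

$$f(r)=\mathbb E[\Phi;\ \text{the loop through }p\text{ reaches time }r],$$

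where the loop is followed in both directions and stopped at time $t-2\tau$. We claim that

$$f(t)-f(r)=J_M\int_t^rf(z)\,dz+\text{negligible}. \tag{6}$$

In a calm configuration, the low sides of a valid section form $q$ arcs from $u$ to $v$. Moreover, if no crossing of $M$ lies between two valid sections, every strand leaving the earlier one upward reaches the later one. This holds because all strands of a site have the same orientation.

Call a link $b$ of $M$ contained in $\omega$ *closing* if its left time is in $(t,r)$, its section is valid, $\omega\setminus b$ is calm, and $b$ joins the two ends of the low arc through $p$. The loop through $p$ then has no high point, so at most one link is closing.

By (a), (d), (L3) and (3), the following hold outside an event of negligible probability:

- All nearby crossings of $M$ come from links with valid sections.
- The configuration is calm, also after removing any one of these links.
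- The horizontal sections at $t$ and $r$ are valid and more than $2\tau_M$ from the left times of these links.

In this case the loop fails to reach $r$ exactly when there is a closing link. Indeed, if it fails, it must use a link after $t$. Consider the last such link. Any high point of the loop would propagate to a later link or to $r$, so this link is closing. Hence $f(t)-f(r)$ is the $\Phi$-weighted mean number of closing links, up to a negligible error.

We compute this mean by (3). If the loop through $p$ reaches the section of a link with left time $z$, exactly one pair of end labels is closing. That insertion splits a loop, so its weight is $2\nu_M$. By the propagation property, reaching the section is equivalent, up to negligible probability, to reaching time $z-101\tau_M$. The latter event and $\Phi$ are determined outside the box needed for (c) on $M$. This proves (6), and therefore

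$$f(t')=e^{-J_M|t'-t|}\,\mathbb E\Phi+\text{negligible}.$$

Up to negligible probability, the loop reaches time $t'$ exactly when it visits $v$ at that time. Now insert a uniform permutation at $(v,t')$. It can be absorbed into the preceding integer-time permutation by relabeling, without changing $\Phi$. Given everything else, the return permutation of the $q$ strands at $(v,t')$ therefore has weight $2^{\#\text{cycles}}$.

Two given strands then share a cycle with probability $1/3$, because multiplying by their transposition splits that cycle and doubles the weight. So the loop through $p$, if it visits $(v,t')$, contains on average $(q+2)/3$ of these strands.

Sum over the labels of $p$ and $p'$, and integrate using (c) for $B$ and then for $A$. Property (L3) controls the errors. Up to a negligible relative error, the mean density of $\nu_F$ is

$$\frac12\cdot q\cdot\frac{q+2}{3}\cdot\frac{J_A}{2}\cdot\frac{J_B}{2}\cdot\frac{2}{J_M}=\frac{J_F}{2}.$$

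For (d), it is enough to take $T=\tau$. Apart from an event of probability $C\eta$, a crossing of $F$ requires crossings of both $A$ and $B$ in the surrounding window of length $40\tau$. The probability that this window also has a crossing of $A$ or $B$ not created by a link is a negligible multiple of $J_F\tau$, by (b) and (d). The same holds for two links on one side, by (L2), (L3) and (3).

In the remaining case, remove the two links. By (3), the result is calm except with probability $C\Lambda^mK^3J_F\tau\eta$. If it is calm, a crossing of $F$ arises only when the two inner ends lie on one loop, that is, from a link of $F$. This proves (d). Finally, (c), (d) and (3) give (b) with $g=6q^2J_F$. ∎

We now let the couplings be random, and first construct screens whose length is a power of $R$.

**Lemma 4.** *For $R^{19}\le n\le R^{40}$, with probability at least $1-n^{-10}$, a given interval of $n$ bonds contains an even screen with at least $n-n^{2/3}$ bonds, $\tau\le\exp(n^{2/3})$, $g\le e^{-dn/5}$ and $\varepsilon\le1/R$.*

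*Proof.* Drop fewer than $m$ bonds and divide the rest into blocks of length $m$. For bookkeeping, join the two ends into a ring. Whatever contains this seam will later be discarded.

For an interval $P$ of odd length, let $V(P)$ be the alternating sum of its $\zeta_j$, with positive end terms. A block is *resonant* if $|V(P)-V(P')|<3m^5$ for two distinct such intervals in it. Each $\zeta_j$ has density at most $1/R$, so this has probability at most $6m^9/R\le C/m$.

We also need a count attached to each block. Starting from single bonds, repeatedly merge three consecutive intervals of the block when the middle one has the smallest $V$. Let $\chi$ be the number of odd middles minus the number of even middles. Two available merges remain available and commute, so $\chi$ does not depend on their order. At $d=0$, reflection gives $\chi$ mean zero. Changing $d$ from $0$ changes the law of a block by at most $md/R$ in total variation. The mean of $\chi$ is therefore $O(m^2d/R)$.

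The following hold for all arcs $I$, except with probability smaller than any power of $1/R$.

- **(E1)** $\big|\sum_{j\in I}(-1)^j\zeta_j-d|I|/2\big|\le\lambda^2R\sqrt{|I|}$.
- **(E2)** For each scale $\Gamma\in[R,R^{1.99}]$ used below, if $|I|\ge\lambda^2\Gamma^2/R^2$, then $I$ has subarcs on which $\sum(-1)^j\zeta_j$ is above $2\Gamma$ and below $-2\Gamma$.
- **(E3)** If $|I|\ge R$, then $I$ meets at most $C|I|/m^2$ resonant blocks. Also, $|\sum\chi|\le Cmd|I|/R+\lambda^2\sqrt{m|I|}$, where the sum is over blocks in $I$.

Here (E1) and (E3) follow from Bernstein's inequality. For (E2), each of about $\lambda^2$ disjoint arcs of length $2\lceil\Gamma^2/R^2\rceil$ succeeds with probability at least $c$, for either sign.

*The decimation.* We partition the ring into alternating even and odd *objects*, initially single bonds. Each has a rate $e^{-\zeta}$, and we call $\zeta$ its *height*. An even object is a screen with $g=6q^2e^{-\zeta}$, and we assign it $\mu=0$. An odd object is a chain $F_1G_1\cdots F_\mu$ as in Lemma 1, with rate $h$.

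Stage $k=1,2,\dots$ has two steps. In each step, some objects $M_i$ are selected, and every maximal run $A_0M_1A_1\cdots M_rA_r$ becomes one object.

1. Select the even objects with rate above $\Lambda^{-k}$, and give them the window $T=\Lambda^{k-2}$. If an $A_i$ has rate above $1/T$, first lower that rate to $1/T$ by decreasing the $h$ of one of its nodes.
2. Select the odd objects with $h\ge\Lambda^{\mu+3-k}$. The new even object has time $\Lambda^{k-2}$ and rate $\Lambda^{(k-1)r}\prod_ie^{-\zeta(A_i)}$.

There is one exception. If the run and its two neighbors lie in one nonresonant block, we use (4) instead. We call such a merge sharp and all others *crude*. A sharp odd object is a single node with $h=J_F$.

Put $\sigma=\ln\Lambda$. The rules give, at stage $k$,

$$\zeta\ge(k-4-\mu)\sigma\ \text{ for every object},\qquad\zeta\le k\sigma\ \text{ for selected objects}. \tag{7}$$

The height of a new object is

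$$\zeta=\sum_i\zeta(A_i)-\sum_i\zeta(M_i)+\gamma. \tag{8}$$

For a sharp merge, $\gamma=-\ln\kappa$. For a crude merge, $|\gamma|$ is at most $5\sigma$ times the number of nodes in the odd members of the run.

We check that the rules are legitimate. Within a block, $|\zeta-V|\le Cm^2\sigma$. In a nonresonant block, the heights of distinct objects therefore differ by at least $2m^5$. By (7), an exceptional run is a triple whose middle lies at least $2m^5$ below its sides and neighbors, and at least $2m^5$ above earlier middles. Its members were themselves formed by exceptional merges, or are single bonds. So the result is sharp.

A merge never produces a rate above that of any $A_i$. The even neighbors of a composite sharp odd object are therefore selected late enough to ensure (H2).

Condition (H1) is preserved in step 1, where the new windows are at least as wide as the old ones. A run of nodes touching a new window splits into a suffix of one old object, a prefix of another, and whole objects. The suffix and prefix contribute at most $1$ by the old (H1). Each whole object is paired with one new window and also contributes at most $1$.

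At the start of stage $k$, every even object $P$ has rate at most $\Lambda^{1-k}$, time at most $\Lambda^{k-3}$, and $\varepsilon\le|P|/\Lambda$. This gives (H3). In step 2, Lemma 1 gives $t_*\le2\Lambda^{k-3}$, which we enlarge to $\Lambda^{k-2}/K^2$. Lemma 2 with $Q=K$ then justifies the new parameters and preserves these bounds. Its condition on $\eta$, and the lower bound required of $J_F$, follow from (E1).

It remains to bound the corrections in (8). We view the partial alternating sums of $\zeta_j$ as a landscape, as in ref. 18.

*Stages with $k\sigma\le R^{1.99}$.* Put $\Gamma=\max(R,k\sigma)$. We claim that every object $P$ satisfies

$$\lambda^{-5}\Gamma^2/R^2\le|P|\le\lambda^2\Gamma^2/R^2. \tag{9}$$

While (9) holds, a bond takes part in at most $4\lambda^7$ merges per doubling of $\Gamma$, and hence in at most $\lambda^9$ merges altogether. By (8),

$$e(P):=|V(P)-\zeta(P)|+(\mu+4)\sigma\le\lambda^{11}|P|.$$

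The lower bound in (9) is trivial for $\Gamma=R$. Otherwise it follows from $V(P)\ge k\sigma-e(P)$ and (E1).

At the first violation of the upper bound, choose a subrun $F$ whose length is between one and three times that bound. The sum of $e$ over disjoint objects in $F$ is at most $e_*=3\lambda^{13}\Gamma^2/R^2$. Consider any merge within $F$, with result $P$, and orient its landscape from $0$ to $V(P)$. By (7), the values at its junctions lie in $[-e_*,V(P)+e_*]$. The fall from the left end of one $M_i$ to the right end of the same or a later one is at most $\Gamma+e_*$.

Induction on the depth $l$ of the merge tree now gives two bounds. The whole landscape stays in $[-le_*,V(P)+le_*]$, and it falls by at most $\Gamma+2le_*$ on any subarc. For the second bound, compare each endpoint of the subarc with the upper or lower junction of its member. A subarc inside one $A_i$ is covered by the induction hypothesis. Since $2(\lambda^9+1)e_*<\Gamma$, this contradicts (E2) and proves (9).

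*Later stages.* Cut the ring at the seam and discard any object containing it. From now on, discard an end object whenever it is selected. Every object has at least $R^{1.98}/(2\lambda^5)$ bonds, so there are no further sharp merges.

For a union $I$ of consecutive objects, let $\mathcal N(I)$ count its maximal sharp constituents. Each was absorbed in a crude merge at some earlier scale $\Gamma$. It therefore lies in a resonant block, or within $2\lambda^2\Gamma^2/R^2$ of a block boundary. By (9), each boundary accounts for at most $C\lambda^7$ constituents per doubling of $\Gamma$. Together with (E3), this gives

$$\mathcal N(I)\le\lambda^C|I|/m. \tag{10}$$

Let $Y(I)$ be the sum of the heights of the even objects in $I$, minus that of the odd ones. By (8), it differs from $\sum_{j\in I}(-1)^j\zeta_j$ by a signed sum of corrections $\gamma$.

The sharp merges in a block begin the reduction defining $\chi$. Completing that reduction takes fewer steps than the block has maximal sharp constituents. So the sharp corrections total at most $|\ln\kappa|\,(|\sum\chi|+\mathcal N(I)+2m)$.

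If each node has belonged to at most $D$ odd objects, the crude corrections total at most $5\sigma(D+1)\mathcal N(I)$. As long as $D\le\lambda^{11}R^{0.07}$, this is at most $\lambda^CR^{-0.03}|I|$, which is much smaller than $d|I|$. Using (E1) and (E3), we obtain

$$Y(I)\ge\tfrac38d|I|-2\lambda^2R\sqrt{|I|}\ge\tfrac14d|I|-\Gamma_*,\qquad\Gamma_*=\lambda^5R^2/d. \tag{11}$$

For an odd object, $Y=-\zeta\le0$. Its height is therefore at most $\Gamma_*$, and its length is at most $\lambda^5R^{2.05}$. Each merge adds at least $R^{1.98}/(2\lambda^5)$ bonds, so the assumed bound on $D$ persists by induction.

By (10), every odd object also has $\mu\sigma\le\Gamma_*$. All odd objects are therefore selected before $k\sigma$ reaches $3\Gamma_*$.

The objects discarded at one end alternate in parity. By (7), their heights equal a nondecreasing sequence of values $k\sigma$, up to $(\mu+4)\sigma$ each. Their union thus has $|Y|\le3\Gamma_*+5\sigma\mathcal N$, and by (11) it has at most $20\Gamma_*/d\le R^{2.1}$ bonds. A single even object remains. Its time is at most $e^{3\Gamma_*}$, and (11) gives the stated bound on $g$. ∎

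Rare regions on larger scales are handled by a multiscale induction in the spirit of ref. 11. Call an interval of $n$ bonds *good* if it contains an even screen with at least $n-n^{2/3}$ bonds, $\tau\le\exp(n^{2/3})$, $g\le e^{-dn/6}$ and $\varepsilon\le10^{-4}$.

**Lemma 5.** *For every $n\ge R^{19}$, an interval of $n$ bonds is good with probability at least $1-n^{-10}$.*

*Proof.* We prove this with $g=e^{-a_nn}$ and $\varepsilon=\varepsilon_n$, on an event determined by the couplings in the interval. For $n\le R^{40}$, Lemma 4 allows $a_n=d/5$ and $\varepsilon_n=1/R$. For larger $n$, set

$$n'=\lfloor\sqrt n\rfloor,\qquad a_n=a_{n'}-n^{-1/10},\qquad\varepsilon_n=\varepsilon_{n'}+1/n.$$

These recursions keep $a_n\ge d/6$ and $\varepsilon_n\le10^{-4}$.

Divide the interval into parts of length $n'$ and a shorter remainder. By independence, with probability at least $1-n^{-10}$, at most two parts fail the induction hypothesis and all $\zeta_j\le R\ln^2n$.

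A gap of $x$ bonds between two even screens can be treated by Lemma 1. Take its odd bonds as nodes, with $h_i=J_{F_i}$ and $T_i=10^{-5}/(q^2n)$. If the two screens have times at most $\tau_0$, then

$$t_*\le\tau_0+\exp(2xR\ln^2n). \tag{12}$$

Below we use Lemma 2 with $Q=n^2$, together with $R\le n^{1/40}$ and $d\ge n^{-1/1600}$.

First combine the screens within each of the at most three runs of successful parts. The gaps have at most $2n^{1/3}$ bonds, so $\tau\le\exp(2n^{0.37})$. A run of $r$ parts gives $g\le\exp[-r(a_{n'}n'-3n^{0.37})]$.

Next choose $x=n^{1/2+i/30}$, with $i\in\{0,1,2,3\}$, such that no run has length in $[x,xn^{1/30})$. Treat the shorter runs as gaps. The gaps then have total length at most $10x$, so (12) gives $\tau\le\exp(2xn^{0.03})$. Each longer run has $g\le\exp(-xn^{0.032})$, so Lemma 2 combines these runs.

The total loss in $-\ln g$ is below $n^{0.9}$, and the increase in $\varepsilon$ is below $1/n$. Since $x\le n^{0.6}$, the required length and time bounds hold as well. ∎

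*Proof of the Theorem.* Fix a noninteger time $t$. Suppose that the interval of $4n$ bonds centered at $j$ and the two intervals of $n$ bonds adjacent to $j$ are good. Put $T=300n^2\exp[(4n)^{2/3}]$. Apply (a) to the large screen at $n^2$ separated times on each side of $t$, and (b) to the two smaller screens. A loop through a given strand at $(j,t)$ then reaches distance $n$, or time $t\pm T$, with probability at most

$$2\cdot10^{-4n^2}+4Te^{-dn/6}\le e^{-dn/7}. \tag{13}$$

The modulus of the spin correlation is $3/4$ times the sum of $q^2$ connection probabilities. Since $d\ge2\delta$, statement 2 follows.

Now take any arc of $r$ sites, and put $n=\lfloor r^{1/5}\rfloor$. With disorder probability tending to one, all intervals of $n$ or $4n$ bonds meeting the arc are good. By (13), with loop probability tending to one, every loop meeting the arc at time $t$ does not wind and stays within distance $n$ of each such point.

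The middle third of the arc contains at least $r/(20n)$ disjoint even screens, each longer than $2n$. By (a) and successive conditioning, with probability tending to one, one of them has no excursion that ends at its left site $x$ and meets $t$. No loop then has time-$t$ points in both $(x-n,x]$ and $(x,x+n]$.

For the string correlation, flip all loops that meet the string at or to the left of $x$. For integer $S$ this reverses the left end spin and leaves every other factor unchanged. The conditional expectation is zero, which proves statement 3.

For the twist, take the whole ring as the arc. Averaging over loop spins gives

$$z_L=\lim_{\beta\to\infty}\mathbb E\prod_{\text{loops}}\cos\Big[\frac\pi L\sum(-1)^jj\Big], \tag{14}$$

where the sum runs over the time-$t$ points of the loop. A nonwinding loop has equally many odd and even points. Its argument in (14) is therefore $O(n^2/L)$, unless it straddles bond $L$.

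For a loop straddling bond $L$, replace $j$ by $j-L$ at its points in $(x,L]$. This makes the argument $O(n^2/L)$, at the price of one minus sign per such point. The interval $(x,L]$ has an even number of points because $x$ and $L$ are even. Every other loop meeting it contributes an even number of them. The total sign is thus positive, and the product is $1-O(n^4/L)\to1$. Since $|z_L|\le1$, statement 1 follows. ∎

In summary, strong power-law randomness drives the Heisenberg chain of any spin into the dimer phase at every fixed $0<|\delta|<1$. For $S=1$ and large $R$, within the range $|\delta|\le1-1/R$, Haldane order is confined to the strip $|\delta|<R^{-1/40}$. The narrowing of the Haldane phase, inferred in ref. 6 from finite chains, is thereby established in the thermodynamic limit, with resonances and rare regions included. Numerically, the pure chain has Haldane order for $|\delta|<0.26$ [13]. Given that input, which we do not prove, increasing $R$ at any fixed nonzero $\delta$ in this range must cause a change of phase.

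We have not optimized the exponent $1/40$, and our $R_0$ is far above the numerical estimate of the multicritical point. We also do not show that the strip closes at a finite $R$. A proof of the spin-1 random-singlet phase on the line $\delta=0$ would require two-sided control of resonant regions on all scales, and remains open.
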